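# Liftability Aspects of Recursive Two-Variable Logic Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

A probabilistic logic program describes populations of every size with one set of rules, and lifted inference aims to answer queries in time polynomial in that size. This is known to be possible for programs with two variables per rule if they are tight, i.e., free of positive recursion. We settle whether tightness can be dropped by splitting programs along the strongly connected components of their positive dependencies. If at most one predicate passes recursion from one individual to another, then weighted stable models can be counted in polynomial time, even with disjunction and unstratified negation. Two such predicates already make inference hard. We construct a negation-free two-variable program with two recursive rules for which inference is #P₁-hard when the probabilities belong to the input. For a second, stratified program with all probabilities fixed to 1/2, inference is ⊕P₁-hard. It also follows that weighted model counting for two-variable logic is #P₁-hard with two connectedness axioms or with two equivalence relations.

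## 1. Introduction

Relational models usually treat the members of a population alike. *Lifted inference* exploits this symmetry by counting how many individuals are in each state instead of listing them. A model is called *domain-liftable* if its queries can be answered in time polynomial in the size of the population (Van den Broeck, 2011). In classical logic, the number of variables draws the boundary. Weighted model counting is domain-liftable for the two-variable fragment FO² (Van den Broeck, Meert, & Darwiche, 2014), whereas it is #P₁-hard for some sentence with three variables (Beame, Van den Broeck, Gribkoff, & Suciu, 2015).

Probabilistic logic programs (Sato, 1995; De Raedt, Kimmig, & Toivonen, 2007) add recursive definitions, which are needed to describe, e.g., the spread of an infection. Van den Broeck et al. (2014) proved that *tight* programs with two variables per rule are domain-liftable. Their proof passes through Clark's completion and therefore does not cover positive recursion. To the best of our knowledge, it has remained open whether all two-variable programs are domain-liftable. We answer this question negatively, under standard complexity assumptions, and determine how many recursive predicates can be tolerated.

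Our starting point is the *module theorem* of Janhunen, Oikarinen, Tompits, and Woltran (2009). It allows stability to be tested separately on each strongly connected component of the positive dependency graph, even if components depend on each other through negation or share disjunctive rules. We apply it to counting. A component confined to one or two individuals contributes only an FO² condition. A component that spans the population contributes a reachability condition. One such condition can be handled by a recurrence, but two of them can encode a computation.

**Structure and Preview of Results** Section 2 introduces two-variable programs and distinguishes *local* from *global* recursion. Our first goal is an algorithm. Section 3 uses the module theorem to characterize the stable models of disjunctive programs with at most one globally recursive predicate. Section 4 counts these models in polynomial time (Theorem 4.2).

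Our second goal is to show that a second recursive predicate cannot be admitted. Section 5 expands the join of two reachability modules into a signed sum over pairs of orders. Section 6 extracts tilings from this sum, first with varying probabilities (Theorem 6.3) and then with fixed ones (Theorem 6.6). Section 7 discusses related work, and Section 8 concludes.

## 2. The Class of Two-Variable Programs

Predicates have arity at most two, and there are no constants or function symbols. The logic FO² includes equality. We write $[n]=\{1,\dots,n\}$, where $n\ge1$.

**Definition 2.1** *A* two-variable program $\Pi$ *is a finite set of rules $A\leftarrow B,{\sim}C$, where $A$, $B$, and $C$ are sets of atoms over the variables $X$ and $Y$, and $A$ is read as a disjunction. A rule may also carry the condition $X\ne Y$. Each predicate is either an* input *or an* output *predicate, and only output predicates occur in heads.*

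The ground program $\Pi_n$ contains all instances obtained by substituting elements $a,b\in[n]$ for $X,Y$, with $a\neq b$ if the rule demands it. We call $\{a,b\}$ the *range* of the instance. For a set $M$ of ground atoms, the reduct $\Pi_n^M$ contains $A\leftarrow B$ for each instance $A\leftarrow B,{\sim}C$ with $C\cap M=\emptyset$ (Gelfond & Lifschitz, 1991). The set $M$ is *stable*, written $M\in\mathrm{SM}(\Pi_n)$, if it is minimal among the models of $\Pi_n^M$ that have the same input atoms.

Each predicate $p$ has rational weights $w(p)$ and $\bar w(p)$. The weight $\mathrm{wt}(M)$ is the product of $w(p)$ over the true ground atoms and of $\bar w(p)$ over the false ones. For an FO² sentence $\Gamma$, let

$$Z_n(\Pi,\Gamma)=\sum_{M\in\mathrm{SM}(\Pi_n),\ M\models\Gamma}\mathrm{wt}(M).$$

A *probabilistic program* is a non-disjunctive program in which each set of input atoms extends to exactly one stable model, as is the case under stratified negation. Each input atom with predicate $p$ is true independently with probability $w(p)=1-\bar w(p)$, and output predicates have both weights equal to 1. Then $Z_n(\Pi,\Gamma)$ is the probability of $\Gamma$.

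**Definition 2.2** *A program $\Pi$ is* domain-liftable *if, for all fixed weights and every fixed $\Gamma$, the value $Z_n(\Pi,\Gamma)$ is computable in time polynomial in $n$. It is* uniformly domain-liftable *if, for every fixed $\Gamma$, this value is computable in time polynomial in $n$ and the length of the weights.*

The *predicate graph* of $\Pi$ has the output predicates as nodes. It has an arc from $q$ to $p$ if some rule has $p$ in its head and $q$ in its positive body. Its strongly connected components are the *components* of $\Pi$.

**Definition 2.3** *A component $P$ is* local *if, in every rule, any head atom and any positive body atom with predicates in $P$ contain the same variables. A predicate is* globally recursive *if its component is not local.*

In particular, a program with an acyclic predicate graph has no globally recursive predicate.

**Example 2.4** *Consider the following program with input predicates* met *and* stress:

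$$\begin{aligned}
&\mathsf{friend}(X,Y)\leftarrow\mathsf{met}(X,Y); &&\mathsf{friend}(X,Y)\leftarrow\mathsf{friend}(Y,X);\\
&\mathsf{smokes}(X)\leftarrow\mathsf{stress}(X); &&\mathsf{smokes}(Y)\leftarrow\mathsf{smokes}(X),\mathsf{friend}(X,Y).
\end{aligned}$$

*Both output predicates are recursive, but only* smokes *is globally recursive.*

We use the following form of Skolemization in both the algorithm and the reductions.

**Proposition 2.5 (Van den Broeck et al., 2014)** *For every FO² sentence $\Phi$, there are new unary predicates with weights in $\{1,-1\}$ and a quantifier-free formula $\psi(x,y)$ with the following property. For every structure $M$ on $[n]$, the expansions of $M$ that satisfy $\forall x\forall y\,\psi$ have total weight 1 if $M\models\Phi$, and total weight 0 otherwise. Here, only the new atoms are weighted.*

The construction first names subformulas by unary predicates. It then replaces each conjunct $\forall x\exists y\,\varphi$ by $\forall x\forall y\,(s(x)\lor\neg\varphi)$, where $w(s)=1$ and $\bar w(s)=-1$.

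## 3. Characterizations using Modules

The *positive dependency graph* of a ground program has the output atoms as nodes and arcs from the positive body atoms of each rule to its head atoms. For a set $S$ of output atoms, the *module* of $S$ consists of the rules with a head atom in $S$. All atoms outside $S$ are treated as its inputs. We need the following instance of the module theorem.

**Theorem 3.1 (Janhunen et al., 2009, Corollary 5.10)** *Partition the output atoms of a ground program into classes, each a union of strongly connected components of the positive dependency graph. Then $M$ is stable iff it satisfies the rules with empty heads and is stable for the module of every class.*

Given $M$, a ground rule $A\leftarrow B,{\sim}C$ *supports* a set $U$ of output atoms if

$$A\cap U\neq\emptyset,\qquad A\cap M\subseteq U,\qquad B\subseteq M\setminus U,\qquad C\cap M=\emptyset.\tag{1}$$

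If $M$ satisfies the program and $U\subseteq M$, then $M\setminus U$ violates the reduct iff some rule supports $U$. Theorem 3.1 can thus be restated as follows.

**Corollary 3.2** *For a partition as in Theorem 3.1, $M$ is stable iff it satisfies all rules and, for each class $S$, every nonempty $U\subseteq M\cap S$ is supported.*

We first treat classes of bounded size. For a set $P$ of output predicates and $\sigma\subseteq[n]$, let $\mathrm{At}(P,\sigma)$ consist of the ground atoms with predicate in $P$ whose set of arguments is exactly $\sigma$.

**Lemma 3.3** *For each $P$ and $s\in\{0,1,2\}$, there is an FO² sentence, independent of $n$, that holds in $M$ iff every nonempty $U\subseteq M\cap\mathrm{At}(P,\sigma)$ with $|\sigma|=s$ is supported.*

*Proof.* Name the elements of $\sigma$ by $s$ distinct universally quantified variables with distinct values. There are boundedly many candidates for $U$. For each candidate and each substitution in a rule, (1) is a quantifier-free condition with equality. A supporting instance has a head atom in $U$, so its range includes $\sigma$. Its existence can therefore be expressed with $2-s$ existential quantifiers. □

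The remaining class gives rise to a condition on a digraph. Let $\alpha(x,y)$ and $\beta(x,y)$ be quantifier-free formulas. Given $M$, draw an arc from $a$ to $b\neq a$ if $\alpha(a,b)$ holds. A set $S\subseteq[n]$ is *free* if $\beta(a,b)$ fails for all $a,b\in S$, including $a=b$.

**Definition 3.4** *A structure is* $(\alpha,\beta)$-founded *if every nonempty free set is entered by an arc from outside.*

**Theorem 3.5** *Let $\Pi$ have at most one globally recursive predicate. There are an FO² sentence $\Phi$ and quantifier-free formulas $\alpha,\beta$ such that, for all $n$, we have $M\in\mathrm{SM}(\Pi_n)$ iff $M\models\Phi$ and $M$ is $(\alpha,\beta)$-founded.*

*Proof.* Take as classes the sets $\mathrm{At}(P,\sigma)$ for the local components $P$, and one further class containing all atoms of the globally recursive predicate $p$. Ground dependencies within a local component preserve the set of arguments. Hence Corollary 3.2 applies. Let $\Phi$ state that all rules hold, and include the sentences of Lemma 3.3 for all local components. If $p$ does not exist, we finish by taking $\beta$ to be true.

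Otherwise, $\{p\}$ is a component and $p$ is unary or binary. Write $p_a$ for $p(a)$ or $p(a,a)$, respectively. For $a\neq b$, let $P_{ab}=\mathrm{At}(\{p\},\{a,b\})$. The *trace* of a set $U$ of $p$-atoms is $\{a\mid p_a\in U\}$. Observe that whether an instance with range $\sigma$ supports $U$ depends only on those atoms of $U$ whose arguments lie in $\sigma$.

Consequently, a set $U$ with empty trace is unsupported iff all the sets $U\cap P_{ab}$ are unsupported. We exclude nonempty sets of this kind by adding to $\Phi$ the sentence of Lemma 3.3 for $\{p\}$ and $s=2$.

Now let $S\neq\emptyset$. The sets $P_{ab}$ for different unordered pairs are disjoint, so their subsets can be chosen independently. Thus an unsupported $U\subseteq M$ with trace $S$ exists iff

1. for each $a\in S$, we have $p_a\in M$ and no instance with range $\{a\}$ supports $\{p_a\}$; and
2. for all $a\neq b$, there is $V\subseteq M\cap P_{ab}$ such that no instance with range $\{a,b\}$ supports $V\cup\{p_c\mid c\in S\cap\{a,b\}\}$.

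If $a,b\notin S$, the second condition holds with $V=\emptyset$. Let $\beta(a,a)$ express failure of the first condition at $a$. For $a\neq b$, let $\beta(a,b)$ express failure of the second condition when $a,b\in S$. Let $\alpha(a,b)$ express its failure when $a\notin S$ and $b\in S$. These are Boolean conditions on the atoms over $a,b$. Conditions 1 and 2 now say precisely that $S$ is free and is not entered by an arc. □

**Example 3.6** *In Example 2.4, $\alpha(x,y)$ is $\mathsf{smokes}(x)\land\mathsf{friend}(x,y)$, and $\beta(x,x)$ is $\neg\mathsf{smokes}(x)\lor\mathsf{stress}(x)$. For distinct elements, $\beta$ is false. This changes if we add the rule*

$$\mathsf{smokes}(X)\lor\mathsf{smokes}(Y)\leftarrow\mathsf{dare}(X,Y),\ X\neq Y.$$

*A dare between $a$ and $b$ then makes $\beta(a,b)$ true, since it supports every set that contains both head atoms.*

## 4. Counting with One Recursive Module

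We count founded structures by inclusion–exclusion over source components, a method that goes back to Robinson (1973).

**Lemma 4.1** *For fixed quantifier-free $\psi,\alpha,\beta$, the total weight of the $(\alpha,\beta)$-founded models of $\forall x\forall y\,\psi$ on $[n]$ is computable in time polynomial in $n$ and the length of the weights.*

*Proof.* We may fix the nullary atoms, since they have constantly many assignments. A *type* is an assignment to the atoms over one element that satisfies $\psi(x,x)$. Let the types be $1,\dots,d$, with weights $u_1,\dots,u_d$.

A *link* between distinct elements $a,b$ is an assignment to the atoms that contain both. Given the types $i,j$ of $a,b$, its weight is the product of its atom weights if $\psi(a,b)\land\psi(b,a)$ holds, and zero otherwise. Define:

- $D^0_{ij}$, the total weight of all links;
- $D^1_{ij}$, the total weight of links without an arc from $b$ to $a$;
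- $D^2_{ij}$, the total weight of links without an arc in either direction.

For $k,l\in\mathbb N^d$, put $\binom kl=\prod_i\binom{k_i}{l_i}$ and

$$D^s[k,l]=\prod_{i,j}(D^s_{ij})^{k_il_j},\qquad D^0[k]=\prod_i(D^0_{ii})^{\binom{k_i}2}\prod_{i<j}(D^0_{ij})^{k_ik_j}.$$

Fix a set with $k_i$ elements of type $i$. Let $f(k)$ be the total weight of the choices of links that make it founded. For $k\neq0$, let $g(k)$ be the total weight of the choices that make it free and strongly connected.

A nonempty set not entered by an arc includes a source component of the digraph. Hence a structure is founded iff it has no free source component. The indicator of this event is $\sum_{\mathcal S}(-1)^{|\mathcal S|}$, where $\mathcal S$ ranges over all families of free source components. Such a family is the same as a family of disjoint nonempty sets that are free, strongly connected, and not entered by arcs. Grouping the families by their union gives

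$$f(k)=\sum_{l\le k}\binom kl\,h(l)\,D^1[l,k-l]\,D^0[k-l].\tag{2}$$

Here, $h(l)$ is a sum over the partitions of a set with type vector $l$. Each block contributes $-g$ of its type vector, and each pair of elements in different blocks contributes its entry of $D^2$. Thus $h(0)=1$. For $k\neq0$, fix an element, let $e$ be the unit vector of its type, and distinguish its block. This yields

$$h(k)=-\sum_{e\le l\le k}\binom{k-e}{l-e}\,g(l)\,D^2[l,k-l]\,h(k-l).\tag{3}$$

It remains to compute $g$. If $k$ uses a type satisfying $\beta(x,x)$, then $g(k)=0$. For the other vectors, give weight zero to every link satisfying $\beta(a,b)\lor\beta(b,a)$, and mark the resulting quantities with primes. Then $g'=g$. Moreover, $f'(k)=0$ for $k\ne0$, because the whole set is now free.

In the primed version of (2), the term for $l=k$ is $h'(k)$. So $h'$ can be computed by induction on $|k|=\sum_ik_i$. In the primed version of (3), the term for $l=k$ is $-g(k)$, which determines $g$ in the same way. The unprimed equations then give $h$ and $f$. The required total is

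$$\sum_{|k|=n}\frac{n!}{k_1!\cdots k_d!}\,u_1^{k_1}\cdots u_d^{k_d}\,f(k).$$

The recurrences have $O(n^{2d})$ terms altogether. Each value is a signed sum of $2^{O(n^2)}$ products of $O(n^2)$ weights, and therefore has polynomial length. □

**Theorem 4.2** *Every two-variable program with at most one globally recursive predicate is uniformly domain-liftable.*

*Proof.* Take $\Phi,\alpha,\beta$ from Theorem 3.5 and apply Proposition 2.5 to $\Phi\land\Gamma$. Foundedness does not depend on the new predicates. Hence the total computed by Lemma 4.1 is $Z_n(\Pi,\Gamma)$. □

A fixed conjunction of ground literals over $k$ individuals is covered as well. We introduce $k$ unary input predicates with both weights 1, and let $\Gamma$ say that they mark distinct single elements which satisfy the literals. By symmetry, it remains to divide by $n(n-1)\cdots(n-k+1)$.

## 5. Joining Two Recursive Modules

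We now study programs whose recursion consists of two reachability modules with common inputs.

### 5.1 Programs for Two-Layer Digraphs

**Definition 5.1** *A* scheme *consists of a finite set $\mathcal C$ of* colors*, a subset of* root colors*, and a set $\mathcal L\subseteq\mathcal C^2\times\{\circ,\rightarrow,\leftarrow,\leftrightarrow\}^2$ of* labels*. A* configuration *on $[n]$ gives each element $a$ a color $c_a$, and each ordered pair $(a,b)$ with $a\ne b$ a label $t_{ab}=(c_a,c_b,s_1,s_2)\in\mathcal L$. Exactly one element, the* root*, must have a root color.*

The symbol $s_i$ specifies the arcs that the label contributes to *layer* $i$: none, the arc $(a,b)$, the arc $(b,a)$, or both. A configuration is *spanning* if every element is reachable from the root in each layer. With variables $\lambda_c$ and $\omega_t$, define

$$W_n(\lambda,\omega)=\sum_{\text{spanning configurations}}\ \prod_a\lambda_{c_a}\prod_{a\neq b}\omega_{t_{ab}}.$$

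We regard colors and labels as unary and binary input predicates. The following rules, for $i=1,2$, form the *core* of the scheme:

| Rule | Included for |
|---|---|
| $e_i(X,Y)\leftarrow t(X,Y)$ | labels $t$ with $s_i\in\{\rightarrow,\leftrightarrow\}$ |
| $e_i(Y,X)\leftarrow t(X,Y)$ | labels $t$ with $s_i\in\{\leftarrow,\leftrightarrow\}$ |
| $r_i(X)\leftarrow c(X)$ | root colors $c$ |
| $r_i(Y)\leftarrow r_i(X),e_i(X,Y)$ | every scheme |
| $\mathsf{bad}\leftarrow c(X),d(X)$ | colors $c\neq d$ |
| $\mathsf{bad}\leftarrow t(X,Y),t'(X,Y)$ | labels $t\ne t'$ |
| $\mathsf{bad}\leftarrow t(X,X)$ | all labels $t$ |
| $\mathsf{bad}\leftarrow t(X,Y),c(X)$ | $c$ other than the first color of $t$ |
| $\mathsf{bad}\leftarrow t(X,Y),d(Y)$ | $d$ other than the second color of $t$ |

The program $\Pi^+$ adds to the core the rules $\mathsf{bad}\leftarrow m_i(X),r_i(X)$, where $m_1,m_2$ are new input predicates. The program $\Pi^\sim$ instead adds

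$$\begin{aligned}
&\mathsf{bad}\leftarrow{\sim}\{c(X)\mid c\in\mathcal C\}; &&\mathsf{bad}\leftarrow{\sim}\{t(X,Y)\mid t\in\mathcal L\},\ X\ne Y;\\
&\mathsf{bad}\leftarrow{\sim}r_i(X); &&\mathsf{bad}\leftarrow c(X),d(Y),\ X\neq Y\quad\text{for root colors }c,d.
\end{aligned}$$

Both programs are stratified and have exactly two recursive rules. In their stable models, $r_i$ holds for the elements reachable in layer $i$ from an element of a root color.

**Lemma 5.2** *For a fixed scheme, the following can be done in time polynomial in $n$:*

1. *computing all coefficients of $W_n$, given an oracle for $\Pr(\mathsf{bad})$ in $\Pi^+_n$ under rational probabilities;*
2. *computing $W_n(1,\dots,1)$, given $\Pr(\mathsf{bad})$ in $\Pi_n^\sim$ with all probabilities $1/2$.*

*Proof.* Let $G_n$ be the sum, over all inputs of $\Pi_n^+$ that do not derive $\mathsf{bad}$, of the monomial with one factor $v_p$ for each true input atom with predicate $p$. If $p$ has probability $v_p/(1+v_p)$, then

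$$G_n(v)=(1-\Pr(\mathsf{bad}))\prod_p(1+v_p)^{n^{\mathrm{arity}(p)}}.$$

The number of variables is fixed, and each has degree at most $n^2$. So $G_n$ can be interpolated from its values at points with coordinates in $[n^2+1]$.

The atom $m_i(a)$ must be false if $r_i(a)$ holds, and is unconstrained otherwise. Setting $v_{m_1}=v_{m_2}=-1$ therefore cancels all inputs that leave an element unreached. Now retain the monomials of total degree $n$ in the colors, 1 in the root colors, and $n(n-1)$ in the labels. These arise exactly from the spanning configurations, so their sum is $W_n$.

For the second claim, the inputs of $\Pi_n^\sim$ that do not derive $\mathsf{bad}$ are exactly the spanning configurations. □

### 5.2 Expansion into Orders

An ordered partition $\pi=(V_1,\dots,V_s)$ of $[n]$ into nonempty *levels* defines a weak order. We write $|\pi|=s$, and $\pi(a,b)\in\{<,=,>\}$ for the comparison of the levels of $a$ and $b$. The order is *rooted* if the root lies in $V_1$. The next identity is an instance of Hall's chain formula for the Möbius function (see Rota, 1964).

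**Lemma 5.3** *For a rooted digraph, sum $(-1)^{|\pi|-1}$ over all rooted orders $\pi$ in which no arc leads to a higher level. The result is 1 if all elements are reachable from the root, and 0 otherwise.*

*Proof.* Passing to the unions $V_1\cup\dots\cup V_j$ for $j<s$ identifies these orders with the chains of proper subsets of $[n]$ that contain the root and are closed under successors. The sign of a chain is given by the parity of its number of members. If all elements are reachable, only the empty chain exists. Otherwise, the reachable set is the least such subset. Inserting or deleting it pairs up chains of opposite signs. □

The arcs specified by a symbol $s$ are compatible with a comparison $\rho$ iff $\chi_s(\rho)=1$, where $\chi$ is given by the following table:

| $\rho$ | $\chi_\circ$ | $\chi_\rightarrow$ | $\chi_\leftarrow$ | $\chi_\leftrightarrow$ |
|---|---|---|---|---|
| $<$ | 1 | 0 | 1 | 0 |
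| $=$ | 1 | 1 | 1 | 1 |
| $>$ | 1 | 1 | 0 | 0 |

Put

$$F(c,d,\rho_1,\rho_2)=\sum_{t=(c,d,s_1,s_2)\in\mathcal L}\omega_t\,\chi_{s_1}(\rho_1)\,\chi_{s_2}(\rho_2).\tag{4}$$

**Theorem 5.4** *For every scheme,*

$$W_n=\sum_{(c_a),\,\pi_1,\,\pi_2}(-1)^{|\pi_1|+|\pi_2|}\prod_a\lambda_{c_a}\prod_{a\ne b}F\bigl(c_a,c_b,\pi_1(a,b),\pi_2(a,b)\bigr),\tag{5}$$

*where the sum ranges over colorings with exactly one root and pairs of rooted orders.*

*Proof.* A configuration is spanning iff it passes the tests of both modules. The indicator of this event is the product of two sums from Lemma 5.3. Exchange the order of summation. Once the coloring and both orders are fixed, the labels of different ordered pairs can be chosen independently, and each pair contributes (4). □

We shall use (5) in two ways. First, every integer-valued function on $\{<,=,>\}$ is an integer combination of $\chi_\circ,\chi_\rightarrow,\chi_\leftarrow$. Hence (4) can realize any integer-valued $F$ if negative weights are allowed.

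Second, suppose that labels use only $\circ$ and $\leftrightarrow$. Then $F$ depends on the orders only through their ties. Any such $F$, with values in any commutative ring, can be realized. A partition with $s$ blocks underlies $(s-1)!$ rooted orders. Thus (5) becomes a sum over pairs of *equivalence relations*, in which a relation with $s$ classes carries the factor

$$\mu_s=(-1)^{s-1}(s-1)!.\tag{6}$$

## 6. Hardness of Inference

The class #P₁ consists of the functions that count the accepting computations of a nondeterministic polynomial-time machine on unary inputs (Valiant, 1979). The class ⊕P₁ consists of their parities. Hardness refers to polynomial-time Turing reductions, with $n$ written in unary. By padding, polynomial-time algorithms for these classes would imply NE = E and ⊕E = E, respectively.

### 6.1 Tilings

A *tile system* is a finite set of tiles with relations $H$ and $V$. Each tile carries a subset of the flags *left*, *right*, *bottom*, and *top*. A *tiling* of a rectangle assigns tiles to its positions so that the flags mark exactly the respective borders. Moreover, each tile must be $H$-related to the tile on its right and $V$-related to the tile above it.

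We consider only rectangles with both sides at least two. We may therefore assume the following:

- No tile has two opposite flags.
- If $(\theta,\theta')\in H$, then $\theta$ is not right, $\theta'$ is not left, and their bottom and top flags agree.
- If $(\theta,\theta')\in V$, then $\theta$ is not top, $\theta'$ is not bottom, and their left and right flags agree.

Let $\mathrm{til}(m)$ be the number of tilings of the $m\times m$ square. The next lemma is the standard encoding of computations by tiles.

**Lemma 6.1** *There is a tile system that tiles only squares and has the following property. For every $f\in\#\mathrm P_1$, one can compute from $1^j$, in polynomial time, a string $1^m$ with $m\geq2$ and $f(j)=\mathrm{til}(m)$.*

*Proof.* There is a function $u\in\#\mathrm P_1$ such that each $f\in\#\mathrm P_1$ has the form $u\circ e$ for a polynomial-time map $e$ on unary strings (Beame et al., 2015). Take a polynomial-time one-tape machine for $u$, and let its accepting configurations repeat forever. Take also a deterministic clock that runs nested loops over $1^j$ and halts after $m(j)-1$ steps. Choose it so that $m(j)$ is strictly increasing, polynomially bounded, and larger than both $j+1$ and the running time of the first machine.

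Use computation tableaux with three tracks. The bottom row holds some word $1^j$, followed by blanks. The first track records a computation for $u$, including its transitions, and must accept in the top row. The second runs the clock, which must halt exactly in the top row. The third moves a mark diagonally from the lower left corner and requires it to arrive in the upper right corner. Only squares of side $m(j)$ can be tiled, and their tilings correspond bijectively to the accepting computations on $1^j$. □

We fix this tile system for the rest of the section.

### 6.2 Probabilities as Input

We first represent tilings by two equivalence relations $\approx_1$ and $\approx_2$. Their classes, called *nodes*, will be the black and white positions of a checkerboard. Adjacent positions share elements, and the numbers of shared elements encode coordinates in unary.

Unary predicates give each element $x$ two tiles $\theta_1(x),\theta_2(x)$, a direction $\delta_1(x)$ among east, west, north, and south, and a *kind* among $\mathsf a,\mathsf b,\mathsf u$. Let $\delta_2(x)$ be the direction opposite to $\delta_1(x)$. The *port* of an $\approx_i$-class $K$ in direction $\delta$ is $\{x\in K\mid\delta_i(x)=\delta\}$. The FO² sentence $\Phi_{\mathrm{eq}}$ states that these attributes are well defined and that the following hold:

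1. According to $H$ and $V$, the tile $\theta_2(x)$ may be the neighbor of $\theta_1(x)$ in direction $\delta_1(x)$. Moreover, $\theta_2(x)$ is not both left and bottom.
2. If $x\approx_i y$, then $\theta_i(x)=\theta_i(y)$. Thus each node has a tile.
3. If $\delta_1(x)=\delta_1(y)$, then $x\approx_1y$ iff $x\approx_2y$.
4. Each port whose direction is not blocked by a border flag of the node's tile contains exactly one element of kind $\mathsf u$.
5. There is exactly one *root*, i.e., an element of kind $\mathsf u$ for which $\delta_1$ is east and $\theta_1$ is both left and bottom.

Blocked ports are empty by item 1. If a nonempty port has $a$, $b$, and $u=1$ elements of the three kinds, its *reading* is

$$(a,b)\ \text{ for east and north},\qquad(a+u,b)\ \text{ for west},\qquad(a,b+u)\ \text{ for south}.$$

A model is *balanced* if, at each node, all nonempty ports have the same reading $(i,j)$, where $i=1$ if the tile is left and $j=1$ if it is bottom. We call this reading the *coordinates* of the node.

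For an edge $\varepsilon$ of the $m\times m$ grid, let $(i_\varepsilon,j_\varepsilon)$ be its left or lower endpoint. Put $N(m)=\sum_\varepsilon(i_\varepsilon+j_\varepsilon+1)$. This function is strictly increasing and is $O(m^3)$.

**Lemma 6.2** *For $m\geq 2$, the number of balanced models of $\Phi_{\mathrm{eq}}$ on $[N(m)]$ is*

$$\mathrm{til}(m)\cdot\frac{N(m)!}{\prod_\varepsilon i_\varepsilon!\,j_\varepsilon!}.$$

*Proof.* By item 3, each nonempty port of a node is also the opposite port of exactly one node of the other relation, its *neighbor*. In a balanced model, the east and north neighbors of a node with coordinates $(i,j)$ have coordinates $(i+1,j)$ and $(i,j+1)$.

Walking west decreases $i$ and must end at a left node. Hence $i\ge1$, with equality exactly at left nodes. The same holds for $j$ and bottom nodes. By items 1, 4, and 5, exactly one node has coordinates $(1,1)$, and it is an $\approx_1$-class.

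Coordinates determine nodes, by induction on $i+j$. Indeed, if two nodes have equal coordinates with $i>1$, then their west neighbors coincide, and hence so do they. The case $j>1$ is symmetric.

The set of coordinates is closed downwards. The node $(i,j)$ is right iff $(i+1,j)$ is absent, and top iff $(i,j+1)$ is absent. Since $V$ preserves right flags, all rows have the same length. So the nodes form a tiled rectangle, which must be a square. The port of an edge $\varepsilon$ has $i_\varepsilon$, $j_\varepsilon$, and 1 elements of the three kinds. The size of the domain therefore forces the side to be $m$.

Conversely, a tiling and a distribution of $[N(m)]$ over edges and kinds, with these multiplicities, define a balanced model. Both can be recovered from the model, which gives the formula. □

**Theorem 6.3** *There is a two-variable program with two recursive rules, and without negation, disjunction, or inequality, for which computing $\Pr(\mathsf{bad})$ from $n$ and the probabilities is $\#\mathrm P_1$-hard. In particular, it is not uniformly domain-liftable unless $\#\mathrm P_1\subseteq\mathrm{FP}$.*

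*Proof.* We first express balance by a sum over pairs. In a model of $\Phi_{\mathrm{eq}}$, the constant 1 can be replaced by the count $u$ of a nonempty port. Thus balance at an $\approx_i$-class $K$ is a finite list of equations $\sum_{x\in K}\ell(x)=0$. The list depends only on $i$ and the tile of $K$, and the integer $\ell(x)$ depends only on the attributes of $x$. Let $Q$ be the sum of the squares of all left-hand sides, taken over all nodes. Then $Q=0$ iff the model is balanced. Expanding the squares gives

$$Q=\sum_{x,y\in[n]}q(x,y),$$

where the integer $q(x,y)$ depends only on the attributes of $x,y$ and on whether $x\approx_1y$ and $x\approx_2y$. Set $q=0$ where attributes are ill-defined.

Apply Proposition 2.5 to $\Phi_{\mathrm{eq}}$, obtaining $\psi$. Let the colors be the assignments to all unary predicates that satisfy $\psi(x,x)$, and let the root colors be those describing a root. Take all labels over $\{\circ,\leftrightarrow\}$. The required program is $\Pi^+$ for this scheme.

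Let $z$ be an indeterminate. For an element $x$ of color $c$, let $\lambda_c$ be $z^{q(x,x)}$ times the weight $\pm1$ of its new atoms. Choose the $\omega_t$ so that, for distinct $x,y$, the value of $F$ is $z^{q(x,y)}$ if $\psi(x,y)$ holds, and 0 otherwise. All these weights are fixed Laurent polynomials in $z$. By (5), (6), and Proposition 2.5,

$$W_n(\lambda,\omega)=\sum_{M\models\Phi_{\mathrm{eq}}}\mu_{s_1(M)}\,\mu_{s_2(M)}\,z^{Q(M)},$$

where $s_i(M)$ is the number of $\approx_i$-classes.

Lemma 5.2 provides all coefficients of $W_n$ using only genuine probabilities. We can therefore perform this substitution and extract the coefficient of $z^0$. For $n=N(m)$, Lemma 6.2 shows that it equals

$$\mu_{\lceil m^2/2\rceil}\,\mu_{\lfloor m^2/2\rfloor}\cdot\frac{N(m)!}{\prod_\varepsilon i_\varepsilon!\,j_\varepsilon!}\cdot\mathrm{til}(m).$$

Division yields $\mathrm{til}(m)$, and Lemma 6.1 completes the reduction. □

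**Corollary 6.4** *With weights in the input, weighted model counting is $\#\mathrm P_1$-hard for a fixed FO² sentence in which two relations are required to be connected undirected graphs. The same holds if two relations are required to be equivalence relations.*

*Proof.* Both layers of the preceding scheme are symmetric, so a configuration is spanning iff both are connected. Configurations and their layers are FO²-definable. Thus $W_n$ is a weighted model count of the first kind.

For the second claim, extend $\Phi_{\mathrm{eq}}$ by a binary predicate for each value $v$ of $q$, defined to hold iff $q(x,y)=v$. Give it the weights $w=z^v$ and $\bar w=1$. Interpolation in $z$ yields the number of balanced models. □

### 6.3 Fixed Probabilities

Theorem 6.3 leaves room for a separate polynomial-time algorithm for each choice of probabilities. To exclude this, we replace interpolation by computation modulo 2. The symmetry of the domain contributes a factor $n!$, which has to be removed first. We therefore need an encoding of tilings without nontrivial automorphisms.

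We use two weak orders and three sorts of elements: *vertices*, *steps*, and *jumps*. Each vertex carries exactly one tile, and the other elements carry none. The FO² sentence $\Phi_{\mathrm{ord}}$ states this and the following:

1. No two distinct elements are tied in both orders. Each element is tied with exactly one vertex in the first order, its *tail*, and with exactly one in the second, its *head*. The orders agree on vertices. A predicate $\mathsf{root}$ marks exactly the least vertex.
2. The two orders agree on steps, and they agree on jumps.
3. The tails of steps are exactly the vertices other than the greatest, and their heads are exactly those other than the least. The tails of jumps are exactly the non-top vertices, and their heads are exactly the non-bottom vertices.
4. The bottom vertices form a nonempty initial segment, in which exactly the last vertex is right. The top vertices form a final segment. The least vertex is left and the greatest is right.
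5. The tiles at the tail and head of a jump are $V$-related. If the tail of a step is right, then its head is left. Otherwise, their tiles are $H$-related.

**Lemma 6.5** *For $m\ge2$ and $n=3m^2-m-1$, the sentence $\Phi_{\mathrm{ord}}$ has exactly $n!\cdot\mathrm{til}(m)$ models on $[n]$.*

*Proof.* Number the vertices $1,\dots,L$. By items 1 and 2, the steps and the jumps each form an order-preserving partial bijection from tails to heads. By item 3, the steps are the pairs $(k,k+1)$. If there are $w$ bottom vertices, items 3 and 4 force the jumps to be the pairs $(k,k+w)$.

Since $V$ preserves right flags, the right vertices are the multiples of $w$. In particular, $w$ divides $L$. By items 4 and 5, the left vertices are those congruent to 1 modulo $w$. So the vertices list a tiled rectangle row by row, and $L=w^2$. There are $w^2+(w^2-1)+(w^2-w)$ elements, whence $w=m$.

Conversely, each tiling defines one model up to isomorphism. An automorphism preserves every level of both orders, so it is trivial by item 1. □

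**Theorem 6.6** *There is a stratified two-variable program with two recursive rules and all probabilities equal to $1/2$ for which computing $\Pr(\mathsf{bad})$ from $n$ is $\oplus\mathrm P_1$-hard. In particular, it is not domain-liftable unless $\oplus\mathrm P_1\subseteq\mathrm P$.*

*Proof.* Apply Proposition 2.5 to $\Phi_{\mathrm{ord}}$. We may conjoin to $\psi$ the requirement that distinct elements are not tied in both orders, since $\Phi_{\mathrm{ord}}$ implies it. Take as colors the assignments to the unary predicates that satisfy $\psi(x,x)$. The root colors are those that make $\mathsf{root}$ true.

Let $F_0(c,d,\rho_1,\rho_2)\in\{0,1\}$ be the truth value of $\psi$ for distinct elements with the given colors and comparisons. Write $F_0$ in the form (4) with integer coefficients, and let $\mathcal L$ consist of the labels whose coefficients are odd. The required program is $\Pi^\sim$ for this scheme. With all weights equal to 1, we have $F\equiv F_0\pmod 2$. In particular, $F(c,d,=,=)$ is even.

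Lemma 5.2 provides $W_n(1,\dots,1)$. Group the triples $((c_a),\pi_1,\pi_2)$ in (5) into orbits under the permutations of $[n]$. This gives

$$\frac{W_n(1,\dots,1)}{n!}=\sum_{\text{orbits}}\pm\frac{\prod_{a\neq b}F\bigl(c_a,c_b,\pi_1(a,b),\pi_2(a,b)\bigr)}{|\mathrm{Aut}|}.\tag{7}$$

Call elements *twins* if they have the same color and are tied in both orders. If the twin classes have sizes $k_1,k_2,\dots$, then $|\mathrm{Aut}|=\prod_j k_j!$. A class of size $k\ge2$ contributes $k(k-1)$ even factors to the numerator, whereas 2 divides $k!$ at most $k-1$ times. Hence every orbit containing distinct twins contributes a fraction with even numerator and odd denominator.

Each remaining orbit contributes an integer. This integer is odd iff all values of $F_0$ in the product are 1, i.e., iff the orbit consists of models of $\forall x\forall y\,\psi$. Thus (7) has odd denominator, and its residue modulo 2 is the parity of the number of these orbits.

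Counting each such orbit with the weight $\pm1$ of its new atoms does not change the parity. Each has $n!$ members. By Proposition 2.5, the signed count is therefore the number of models of $\Phi_{\mathrm{ord}}$ divided by $n!$. The restriction to one root and rooted orders loses none of these models. For $n=3m^2-m-1$, Lemma 6.5 shows that the residue of (7) is $\mathrm{til}(m)\bmod2$. Lemma 6.1 completes the reduction. □

## 7. Related Work

The closest positive result for logic programs is the treatment of tight programs by Van den Broeck et al. (2014); see Riguzzi et al. (2017) for a survey. Cycle-breaking methods, such as that of Eiter, Hecher, and Kiesel (2021), handle recursion after grounding. Their guarantees depend on treewidth, which can grow linearly with the population in our setting.

Testing minimality one component at a time goes back at least to Leone, Rullo, and Scarcello (1997), and condition (1) is the external support of Lee and Lifschitz (2003). Section 3 relies on the generality of the module theorem, since its components may share disjunctive rules and lie on cycles through negation. The programs of Section 5 are stratified, so their decomposition is elementary.

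In classical logic, domain-liftability extends to counting quantifiers (Kuželka, 2021) and modulo counting quantifiers (Sun et al., 2026). It also survives an axiom making one relation a tree (van Bremen & Kuželka, 2023), a linear order (Tóth & Kuželka, 2023), acyclic or connected (Malhotra, Bizzaro, & Serafini, 2025), or strongly connected (Kuang, Kuželka, Wang, & Wang, 2024). The recurrences over type vectors in Lemma 4.1 follow the approach of Malhotra et al. The second relation $\beta$ is what accommodates disjunctive heads.

The closest negative result is due to Kuang, Kuželka, Wang, and Wang (2025), who proved #P₁-hardness for FO² with two linear orders or two acyclic relations. Lemma 6.5 is in the spirit of their encoding of grids by two orders. Their setting provides orders as constraints on the models. Our programs provide only reachability, and the orders arise as summation indices in (5). Corollary 6.4 shows that hardness persists for undirected connectedness and for equivalence relations. This contrasts with satisfiability, which is decidable for FO² with two equivalence closures (Kieroński, Michaliszyn, Pratt-Hartmann, & Tendera, 2014).

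## 8. Conclusion and Discussion

Two variables per rule do not guarantee domain-liftability in the presence of recursion, unless ⊕P₁ ⊆ P. In terms of the number of globally recursive predicates, the boundary lies between one and two. One such predicate can be combined with arbitrary local recursion, negation, and disjunction. Two reachability rules suffice for hardness.

The two hardness results differ in strength. We proved #P₁-hardness when probabilities may vary, but only ⊕P₁-hardness when they are fixed. Whether fixed probabilities also permit #P₁-hardness is left open. Moreover, our boundary concerns classes of programs. Particular programs with several globally recursive predicates can still be liftable, for instance when they split into parts over disjoint predicates, and we have not classified them.
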